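\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\capa}{\operatorname{cap}}
\begin{document}

\title{Crystalline order and Abel map\\for Toda flow with ergodic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arbitrary bounded ergodic data are evolved by the Toda lattice with an arbitrarily small random admixture of higher flows. The particles are shown to have crystalline order at large times if and only if the Lyapunov exponent vanishes on the spectrum and its maxima over the gaps are square summable. Square summability, which is weaker than the Parreau-Widom condition, is also necessary and sufficient for the existence of an Abel map. On some Cantor sets the Abel map exists but cannot be inverted, even almost everywhere.
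\end{abstract}

\section{Introduction}

The Toda lattice describes a chain of particles whose positions obey
\[
\ddot{x}_n=e^{-(x_n-x_{n-1})}-e^{-(x_{n+1}-x_n)},\qquad n\in\Z .
\]
Put $a_n=\frac12e^{-(x_n-x_{n-1})/2}$, $b_n=-\frac12\dot x_n$, $q=\{a_n,b_n\}_{n\in\Z}$, and let $H=H_q$ be the Jacobi operator
\[
(Hu)_n=a_{n+1}u_{n+1}+a_nu_{n-1}+b_nu_n .
\]
The lattice is the case $f(\lambda)=2\lambda$ of the Toda hierarchy
\begin{equation}
\partial_tH=\tfrac12\left[f(H)_a,H\right],\qquad \partial_tx_n=-f(H)_{nn}, \label{lax}
\end{equation}
where $(X_a)_{mn}=\operatorname{sgn}(n-m)X_{mn}$. We write $T_{tf}q$ for the solution at time $t$. Polynomials $f$ are treated in G. Teschl \cite{t} and C. Remling \cite{r}, and entire $f$ in D. C. Ong-C. Remling \cite{or}. S. Zhang-S. Kotani-J. Xu \cite{zkx} used Sato-Segal-Wilson theory to embed the hierarchy into a larger commutative group, which contains rational factors and acts on all bounded data. Unbounded data were added in \cite{kxz}, \cite{z}.

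With the flow at hand one asks how non-decaying solutions behave at large times, and in particular whether they move like the periodic ones (compare P. Deift \cite{d}). Affirmative answers rest on the Abel map, which turns the flow into a linear motion on a torus. In 1997 M. Sodin-P. Yuditskii \cite{sy} constructed and inverted this map for homogeneous spectra, and almost periodic Toda solutions were obtained from it in \cite{viy}, \cite{bdlv}. In 2014 A. Volberg-P. Yuditskii \cite{vy} studied it under the Parreau-Widom condition
\[
\sum\nolimits_jh_j<\infty ,
\]
$h_j$ being the critical values of the Green function of the resolvent set. They showed that it is invertible almost everywhere if all the reflectionless operators are absolutely continuous. The Parreau-Widom condition underlies this whole theory, and it excludes every spectrum of Lebesgue measure zero. At the opposite extreme, A. Aggarwal-M. Nicoletti \cite{an} recently proved that in thermal equilibrium of small density a particle performs a Brownian motion.

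In this article we find the exact place where the order of the periodic lattice is lost. Let $Q$ be the set of $q$ with $a_n>0$ and $\Vert H_q\Vert\leq\lambda_0$, with the product topology, and let $(Sq)_n=q_{n+1}$. A \emph{stationary} measure is an $S$-invariant probability measure on $Q$ with $\Ex\log a_0>-\infty$. Its density of states and Lyapunov exponent are
\[
N=\Ex\rho,\qquad L(z)=\int\log|z-\lambda|\,N(d\lambda)-\Ex\log a_0 ,
\]
where $\rho$ is the spectral measure of $H$ for $\delta_0$. Let $I_1,I_2,\dots$ be the bounded gaps of the spectrum $E=\operatorname{supp}N$, and set
\[
h_j=\sup_{I_j}L,\qquad
\Vert h\Vert=\begin{cases}\left(\sum_jh_j^2\right)^{1/2}&\text{if }L=0\text{ on }E,\\ \infty&\text{otherwise.}\end{cases}
\]
The $h_j$ are the slit heights of Marchenko-Ostrovskii \cite{mo}. To remove resonances between frequencies we fix any $\delta>0$ and run (\ref{lax}) with
\[
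F(\lambda)=2\lambda+\delta\sum\nolimits_{k\geq0}\xi_k\lambda^k/k!\,,
\]
where the $\xi_k$ are standard Gaussian variables, independent of each other and of $q$. With the mean spacing $\ell=-\Ex\log(4a_0^2)$, the distance of the chain from a perfect crystal at large times is
\[
\mathcal D=\sup_{n\geq1}\ \limsup_{t\to\infty}\ \Ex\left|x_n(t)-x_0(t)-n\ell\right| .
\]

\begin{theorem}
\label{t1}For every ergodic stationary initial distribution and every $\delta>0$,
\[
\tfrac16\Vert h\Vert\leq\mathcal D\leq2\Vert h\Vert .
\]
In particular $\mathcal D<\infty$ if and only if $L=0$ on $E$ and $\sum_jh_j^2<\infty$.
\end{theorem}

Nothing is assumed about smoothness, frequencies or spectral type, so the hull of every almost periodic $q$ with $\inf a_n>0$ is covered. For instance, let $a_n=1$, so that the chain starts as a perfect crystal. The crystal melts ($\mathcal D=\infty$) if the $b_n$ are independent, identically distributed and non-constant, or if $b_n=2\kappa\cos2\pi(\theta+n\alpha)$ with $\kappa>1$ and $\alpha$ irrational. It survives for $0<\kappa<1$ and Diophantine $\alpha$, and for the Fibonacci sequence at every coupling (see Appendix).

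The reason is that $\sum h_j^2<\infty$ is the exact range of the Abel map. Let $E\subset[-\lambda_0,\lambda_0]$ be a compact set which is regular for the Dirichlet problem, and let $g$ be the Green function of $\Omega=\widehat{\C}\setminus E$ with pole at $\infty$. Call a stationary measure an \emph{equilibrium} if it is invariant under $T_p$ for all real polynomials $p$. There is just one equilibrium $P_E$ with $L=g$ (Proposition \ref{p2}). Under $P_E$ each gap $I_j$ contains one Dirichlet eigenvalue $\mu_j$, which belongs to the right half line ($\ep_j=1$) or to the left one ($\ep_j=-1$).

Let $u_k(z)$ be the harmonic measure at $z$ of the part of $E$ to the right of $I_k$. Put $\kappa_{jk}=1$ if $I_j$ lies to the right of $I_k$, and $\kappa_{jk}=0$ otherwise. Consider the series
\begin{equation}
W=-\sum_j\ep_jg(\mu_j),\qquad A_k=\frac12\sum_j\ep_j\left(u_k(\mu_j)-\kappa_{jk}\right)\mod1 . \label{ser}
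\end{equation}
$A=(A_k)$ is the Abel map. Let $\mathcal Hf$ be the harmonic function on $\Omega$ equal to $f$ on $E$. Its conjugate on $\C_+$, normalized to vanish at $\infty$, is constant on $I_k$, and we call this constant $2\pi\omega_k(f)$. An \emph{angle variable} with frequency $\omega$ is a measurable $Y:Q\to\R/\Z$ such that $Y\circ T_p=Y+\omega(p)$ $P_E$-a.s. for each real polynomial $p$, where $\omega$ is a linear functional.

\begin{theorem}
\label{t2}(i) If $\sum h_j^2<\infty$, the series (\ref{ser}) converge $P_E$-a.s., $A_k$ is an angle variable with frequency $\omega_k$, and $A$ has the Haar distribution. Every angle variable is a constant plus a finite integer combination of the $A_k$. For each $n$, $t$ and real $f$ analytic near $E$, the solution of (\ref{lax}) satisfies a.s.
\[
x_n(t)-x_0(0)=n\ell-t\int f\,dN-W(S^nT_{tf}q)+W(q).
\]
(ii) If $\sum h_j^2=\infty$, no $\omega_k$ is the frequency of an angle variable. If $\sum_{I_j\subset O}h_j^2=\infty$ for every open $O$ meeting $E$, every angle variable is constant, that is, the hierarchy is weakly mixing.
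\end{theorem}

For the inversion of $A$, however, the Parreau-Widom exponent $1$ cannot be raised at all.

\begin{theorem}
\label{t3}There is a regular Cantor set with $h_j=O(j^{-1}\log^2j)$ for which $W$ is not $P_E$-a.s. equal to a function of $A$. Thus $A$ is injective on no set of full measure, and the hierarchy is not isomorphic to a rotation of a compact group.
\end{theorem}

The main tool is the rational part of the group of \cite{zkx}. The flow of $\log|\lambda-z|^2$ is a Darboux transformation, and when $z$ tends to a Dirichlet eigenvalue it carries this eigenvalue to the other half line. Hence in every equilibrium the signs $\ep_j$ are independent, and each of them displaces a particle by $L(\mu_j)$. Theorem \ref{t1} then comes from Khintchine's inequality.

Several ingredients are borrowed. The factorization in Section 2 is that of \cite{dlt}. Moving Dirichlet eigenvalues by commutation is classical \cite{t}, (\ref{ks}) is an identity of Kotani theory \cite{si}, and (\ref{wedge}), (\ref{dc}) are stationary forms of the div-curl lemma \cite{ta}. For Widom sets the distribution (\ref{law}) goes back to \cite{vy}.

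Two questions remain open. Our proof of Theorem \ref{t1} needs $\delta>0$, although Theorem \ref{t2} (i) does apply to the lattice itself. Also, we do not know the exact condition for the invertibility of $A$. The proof of Theorem \ref{t3} suggests that it is the absence of eigenvalues of $H$.

\section{Basic properties of $T_f$}

Let $\overline Q$ be the compact space obtained by allowing $a_n=0$. For real polynomials the $T_f$ are homeomorphisms of $\overline Q$ which preserve $Q$ and the spectrum, commute with $S$, and satisfy $T_{f+p}=T_fT_p$ (see \cite{r}, \cite{t}). If $f$ is analytic on a neighborhood $O$ of a compact set containing $\operatorname{sp}H$, the exponential decay of the resolvent gives $\Vert f(H)_a\Vert\leq C\sup_O|f|$. By Runge's theorem $T_f$ is then a uniform limit of polynomial flows. It has the same properties, and it preserves every equilibrium with spectrum in that set.

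We often use the following consequence of Lusin's theorem. If measure preserving maps $\Theta_k$ converge to $\Theta$ in probability, then $Y\circ\Theta_k\to Y\circ\Theta$ in probability for every measurable $Y$.

Write $X_f$ for the derivative along $T_{tf}$, and $\rho(f)=f(H)_{00}$, $N(f)=\int f\,dN$. From (\ref{lax}) one has
\begin{equation}
\begin{array}{l}
X_f\log a_0^2=\rho(f)-\rho(f)\circ S^{-1},\\[3pt]
X_f\rho(p)=\sum_m\operatorname{sgn}(m)f(H)_{0m}p(H)_{0m}=j_{f,p}\circ S-j_{f,p},
\end{array} \label{cons}
\end{equation}
with $j_{f,p}=\sum_{k<0\leq m}f(H)_{km}p(H)_{km}$. For a polynomial $p$ we have $|j_{f,p}|\leq C_p\Vert f(H)\Vert$. By (\ref{cons}), $T_f$ takes a stationary measure to one with the same $N$ and $L$. Set
\[
Z_f=\int_0^1\rho(f)\circ T_{tf}\,dt .
\]

Let $U(t)$ solve $\dot U=\frac12f(H(t))_aU$, $U(0)=I$, so that $H(t)=UHU^*$. Then $V=Ue^{tf(H)/2}$ satisfies
\begin{equation}
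H(t)V=VH,\qquad \dot V=BV,\qquad B=\tfrac12\left(f(H(t))_a+f(H(t))\right). \label{fac}
\end{equation}
Since $B$ is upper triangular, so are $V^{\pm1}$, and $V(1)_{nn}=\exp(Z_f\circ S^n/2)$.

Let $H_\pm$ be the restrictions of $H$ to $\pm n\geq1$, and let $\nu_+$, $\nu_-$ be their spectral measures for the vectors $a_1\delta_1$, $a_0\delta_{-1}$. The map $q\mapsto(\nu_-,b_0,\nu_+)$ is a homeomorphism of $Q$ onto its image. Put $\nu=\nu_++\nu_-$ and
\[
M_\pm(z)=\int\frac{\nu_\pm(d\lambda)}{\lambda-z},\qquad G(z)=\int\frac{\rho(d\lambda)}{\lambda-z}=\frac{-1}{M_+(z)+M_-(z)+z-b_0}.
\]
Thus $G$ and $(\nu,b_0)$ determine each other. The atoms of $\nu$ are the Dirichlet eigenvalues. A gap of $\operatorname{sp}H$ contains at most one of them. It is a simple zero $\mu$ of $G$, has mass $w=1/G'(\mu)$, and is an atom of $\nu_\ep$ for just one sign $\ep$.

\begin{lemma}
\label{l1}For such $\mu$ one has $X_f\mu=-\ep w\int f(\lambda)(\lambda-\mu)^{-1}\rho(d\lambda)$. For $f=(\lambda-\zeta)^{-1}$ this equals $-\ep wG(\zeta)/(\zeta-\mu)$.
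\end{lemma}

\begin{proof}
Let $\phi$ be the unit eigenvector of $H_\ep$, extended by $0$, with $(H-\mu)\phi=\sqrt w\,\delta_0$. Then
\[
X_f\mu=\langle\phi,\dot H\phi\rangle=-\langle f(H)_a\phi,(H-\mu)\phi\rangle=-\ep\sqrt w\,\langle\delta_0,f(H)\phi\rangle ,
\]
and $\phi=\sqrt w(H-\mu)^{-1}\delta_0$.
\end{proof}

\section{Darboux transformation}

For $z\in\C_+$ set
\[
f_z(\lambda)=\log|\lambda-z|^2,\qquad D_z=S^{-1}T_{f_z},\qquad c_z=\log\left(1+\frac{\im z}{\im M_-(z)}\right).
\]
If $\psi$ is the solution of $H\psi=z\psi$ which is square summable at $-\infty$, and $s_n=\sum_{m\leq n}|\psi_m|^2$, then $c_z\circ S^n=\log(s_n/s_{n-1})$.

\begin{lemma}
\label{l2}For $q\in Q$ the following hold.\newline
(i) $Z_{f_z}\circ S^{-1}=\log a_0^2+c_z$, and
\[
\left|(H_{D_zq}-H_q)_{mn}\right|\leq\lambda_0\left(c_z(S^mq)^{1/2}+c_z(S^nq)^{1/2}\right).
\]
(ii) $\im M_+(z;D_zq)=\im M_-(z;q)$.\newline
(iii) For $\nu_-$-a.e. $x$, as $z\to x$ non-tangentially, $c_z(q)\to0$ and $D_zq\to\sigma_xq\in Q$. Here $\sigma_xq$ is obtained from $q$ by moving the mass $\nu_-(\{x\})$ from $\nu_-$ to $\nu_+$.
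\end{lemma}

\begin{proof}
For $f=f_z$ and $t=1$ we have $V=U|H-z|$. Hence
\[
e_n=(H-z)V^{-1}\delta_{n-1}=(H-z)|H-z|^{-1}U^*\delta_{n-1}
\]
is an orthonormal basis, in which $H$ has the matrix $H_{D_zq}$. Let $\ell^2_n=\ell^2(\Z_{\leq n})$. The closed span of $\{e_m\}_{m\leq n}$ is
\begin{equation}
\mathcal K_n=(H-z)\ell^2_{n-1}=\Big\{v\in\ell^2_n;\ \sum\nolimits_mv_m\psi_m=0\Big\}, \label{flag}
\end{equation}
where the second equality follows from the form of the resolvent kernel. Since $\mathcal K_{n-1}=\{v\in\mathcal K_n;\ v_n=0\}$, the vector $e_n$ is the normalized projection of $\delta_n$ onto $\mathcal K_n$. Computing its $n$-th entry in both ways gives
\[
a_n\exp\left(-Z_{f_z}\circ S^{n-1}/2\right)=(s_{n-1}/s_n)^{1/2}=\exp\left(-c_z\circ S^n/2\right).
\]
This proves the identity in (i). It also gives $\Vert e_n-\delta_n\Vert^2\leq c_z\circ S^n$, whence the inequality.

Taking orthogonal complements in (\ref{flag}), we see that $H-\overline z$ maps the span of $\{e_m\}_{m>n}$ onto that of $\{\delta_m\}_{m\geq n}$. This is the mirror image of (\ref{flag}) with the two bases exchanged. So the same computation gives $|\langle e_0,\delta_0\rangle|^{-2}=1+\im z/\im M_+(z;D_zq)$, which is (ii).

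To show (iii), normalize $s_{-1}=1$. In $L^2(\nu_-)$ the vector $(\psi_n)_{n<0}$ is a multiple of $(\lambda-z)^{-1}$. At $\nu_-$-a.e. $x$ one has $\int(\lambda-x)^{-2}d\nu_-=\infty$. If such an $x$ is not an atom, this unit vector tends weakly to $0$. By the recurrence relation $\psi_n\to0$ for all $n$. So all $c_z\circ S^n\to0$, and $D_zq\to q$.

If $x$ is an atom, the vector tends in norm, up to a phase, to the eigenvector $\phi$ of $H_-$. Then every $\psi_n$ converges, $\psi_0\to0$, and every $s_n$ has a positive limit. Hence $c_z\to0$, the $e_n$ converge, and $e_0\to\delta_0$. The limit $q'$ of $D_zq$ lies in $Q$, because $a_n'(e_n)_n=a_n(e_{n-1})_{n-1}$. Since $e_0=\delta_0$ in the limit, $q'$ has the same $G$ as $q$, hence the same $(\nu,b_0)$. The operator $H_-$ acts on $\{e_n\}_{n<0}$ by the matrix $H_-'$, and $a_0'e_{-1}$ is the projection of $a_0\delta_{-1}$ onto $\phi^\perp$. So $\nu_-'$ is $\nu_-$ without its atom at $x$.
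\end{proof}

By (i), every stationary measure satisfies
\begin{equation}
\Ex c_z=2L(z), \label{ks}
\end{equation}
and so $L\geq0$.

\section{Signs of Dirichlet eigenvalues}

In this section $P$ is an arbitrary equilibrium. Its Lyapunov exponent may be positive on the spectrum, and the Dirichlet eigenvalues may be dense there. For an atom $\mu$ of $\nu$ with sign $\ep$, we write $\sigma_\mu$ for the change of this sign.

\begin{proposition}
\label{p1}(i) Almost surely $\nu_+$ and $\nu_-$ have the same continuous part and no common atom. Given $(\nu,b_0)$, the signs of the atoms of $\nu$ are independent and symmetric.\newline
(ii) Let $Y$ be measurable on $Q$ and $\theta$ continuous on $\C_+\cup\R$, both with values in $\R$ or both in $\R/\Z$. Suppose that for a constant $\kappa$ and each $z\in\C_+$
\[
Y\circ D_z-Y=\kappa c_z+\theta(z)\quad\text{a.s.}
\]
Then a.s. $\theta=0$ a.e. for the continuous part of $\nu$, and $Y(\sigma_\mu q)=Y(q)-\ep\theta(\mu)$ for every atom $\mu$.
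\end{proposition}

\begin{proof}
For (i) take $Y=\theta=\kappa=0$ below. Let $z=x+iy$ and let $\Psi$ be bounded and continuous. Since $D_z$ preserves $P$, Lemma \ref{l2} (ii) gives
\[
\Ex\left[\im M_-(z)\,\Psi(x,D_zq,Y+\kappa c_z+\theta(z))\right]=\Ex\left[\im M_+(z)\,\Psi(x,q,Y)\right].
\]
We integrate in $x$, using
\[
\int\im M_\pm(x+iy)\Phi(x)\,dx=\iint\Phi(\lambda+ys)\frac{ds}{1+s^2}\,\nu_\pm(d\lambda),
\]
and let $y\to0$. Lemma \ref{l2} (iii) and dominated convergence yield
\begin{equation}
\Ex\int\Psi(x,\sigma_xq,Y(q)+\theta(x))\,\nu_-(dx)=\Ex\int\Psi(x,q,Y(q))\,\nu_+(dx). \label{camp}
\end{equation}
This is an equality of finite measures, so it holds for all measurable $\Psi\geq0$.

If $x$ is an atom of $\nu_-$, then for $\sigma_xq$ it is an atom of $\nu_+$ and not of $\nu_-$. For a.e. $x$ with respect to the continuous part of $\nu_-$, $x$ is not an atom of $\nu$ and $\sigma_xq=q$. So (\ref{camp}) splits into an atomic and a continuous part, and the first statement of (i) follows.

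Enumerate the atoms measurably in terms of $\nu$, and let $\mu$ be one of them, with mass $w$. Taking $\Psi=1_{\{x=\mu\}}w^{-1}\Psi_0(q)$ shows that $\sigma_\mu$ carries $P|_{\{\ep=-1\}}$ onto $P|_{\{\ep=1\}}$. Thus the change of any one sign preserves $P$, which proves (i). Finally, $\Psi(x,q,s)=1_{\{s\neq Y(q)\}}$ gives $Y(\sigma_xq)=Y(q)+\theta(x)$ for $\nu_-$-a.e. $x$, which implies (ii).
\end{proof}

\section{The equilibrium $P_E$}

Let $E$ be regular, and let $\mathcal M_E$ be the set of stationary measures with $L=g$. Any stationary measure with $\operatorname{supp}N\subset E$ satisfies
\[
0\leq\int L\,dN\leq\log\capa E-\Ex\log a_0 ,
\]
and the second inequality is strict unless $N$ is the harmonic measure at $\infty$. Hence $\mathcal M_E$ consists of the $S$-invariant measures on $\{q\in\overline Q;\ \operatorname{sp}H_q\subset E\}$ with
\begin{equation}
\Ex\log a_0\geq\log\capa E . \label{max}
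\end{equation}
The left side is affine and upper semicontinuous, and never exceeds the right side. So $\mathcal M_E$ is compact and convex, and it is stable under conditioning on $S$-invariant sets and under ergodic decomposition.

It is not empty. Indeed, the half line Jacobi matrix of the harmonic measure has essential spectrum $E$ and satisfies $a_1\cdots a_n\geq(\capa E)^n$ by Jensen's inequality, so any limit of averages over its shifts lies in $\mathcal M_E$. By the Markov-Kakutani theorem $\mathcal M_E$ contains an equilibrium $P$, which we now determine. By (\ref{ks}) and Lemma \ref{l2} (i),
\begin{equation}
c_z\to0,\quad T_{f_z}\to S,\quad Z_{f_z}\to\log a_1^2\quad\text{in probability as }z\to E . \label{shift}
\end{equation}

We need two facts from potential theory. First, for $\zeta\notin E$,
\begin{equation}
\tfrac12\mathcal Hf_\zeta(z)=\log|z-\zeta|+g(z,\zeta)-g(z), \label{green}
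\end{equation}
where $g(z,\zeta)$ is the Green function with pole $\zeta$. Up to a constant this is $\int\log|z-\lambda|$ against the difference of the harmonic measures at $\zeta$ and at $\infty$. Taking conjugates, and then differentiating in real $\zeta$, we get
\begin{equation}
\omega_k(f_\zeta)=u_k(\zeta)-u_k(\infty),\qquad\omega_k\left((\lambda-\zeta)^{-1}\right)=-\tfrac12u_k'(\zeta). \label{freq}
\end{equation}
Secondly, $g\geq h_k$ on the vertical line through the maximum point of $g$ in $I_k$. The maximum principle gives
\begin{equation}
u_k\leq g/h_k\ \text{ to the left of this line},\qquad1-u_k\leq g/h_k\ \text{ to its right}. \label{ug}
\end{equation}

\begin{lemma}
\label{l3}Let $P'$ be $P$ conditioned on a set invariant under all $T_p$. For real $f$ analytic near $E$ put
\[
\gamma_f(z)=\tfrac12\rho(f)-a_1\sum\nolimits_{n\geq1}f(H)_{0n}(H_+-z)^{-1}_{n1}.
\]
Then $2\re\Ex'\gamma_f=\mathcal Hf$ on $\C_+$, and for $\varphi\in C_0^\infty(I_j)$
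\[
\Ex'\left[\varphi(\mu_j)1_{\{\ep_j=1\}}X_f\mu_j\right]=\omega_j(f)\int\varphi\,dx .
\]
The integrand is understood to be $0$ if $I_j$ contains no Dirichlet eigenvalue.
\end{lemma}

\begin{proof}
Let $\psi$ now be the solution of $H\psi=z\psi$ which is square summable at $+\infty$, and let $v$ be its restriction to $n\geq0$. By (\ref{fac}) we may let $\psi$ evolve by $\dot\psi=B\psi$. Then $\dot\psi_0=\gamma_f\psi_0$, and $\partial_t\Vert v\Vert^2=\langle v,f(H)v\rangle$ because $B+B^*=f(H)$. The ratio $\Vert v\Vert^2/|\psi_0|^2=1+\im M_+/\im z$ is a bounded function of $q$, so the derivative of its logarithm has mean $0$. Thus
\[
2\re\Ex'\gamma_f(z)=\Ex'\left[\langle v,f(H)v\rangle/\Vert v\Vert^2\right].
\]
Let $z\to\lambda\in E$. By Lemma \ref{l2} (ii) and (\ref{shift}), $\im z/\im M_+\to0$ in probability, and so do its shifts. Hence
\[
\Vert(H-z)v\Vert^2=a_0^2\left(|\psi_0|^2+|\psi_{-1}|^2\right)=o(\Vert v\Vert^2)
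\]
in probability, and $2\re\Ex'\gamma_f(z)\to f(\lambda)$.

On the other hand, $\Ex'\gamma_f(z)$ is a real constant plus $\int(x-z)^{-1}m(dx)$, where $m$ is a finite real measure on the convex hull of $E$. By the proof of Lemma \ref{l1}, $\int\varphi\,dm$ is the expectation in the statement. By invariance, $\int\varphi'dm=\Ex'X_f[\varphi(\mu_j)1_{\{\ep_j=1\}}]=0$, so $m$ has constant density on $I_j$. Therefore $\re\Ex'\gamma_f$ is harmonic across the gaps, and $2\re\Ex'\gamma_f=\mathcal Hf$. The density on $I_j$ is $\pi^{-1}\im\Ex'\gamma_f(x+i0)=\omega_j(f)$.
\end{proof}

\begin{proposition}
\label{p2}$\mathcal M_E$ contains just one equilibrium $P_E$, and it is ergodic for the flows $T_p$. Almost surely every gap contains a Dirichlet eigenvalue, and $(\mu_1,\dots,\mu_k)$ has the density
\begin{equation}
\det\left(u_j'(\zeta_i)\right)_{i,j\leq k}\quad\text{on }I_1\times\dots\times I_k . \label{law}
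\end{equation}
Moreover $\Ex g(\mu_j)\geq h_j/4$.
\end{proposition}

\begin{proof}
For $\varphi_j\in C_0^\infty(I_j)$ put $\eta_j(f)=\varphi_j(\mu_j)1_{\{\ep_j=1\}}X_f\mu_j$. Along the orbits these are closed $1$-forms, bounded together with their derivatives. We claim that
\begin{equation}
\Ex\det\left(\eta_j(f_i)\right)_{i,j\leq k}=\det\left(\Ex\eta_j(f_i)\right)_{i,j\leq k}. \label{wedge}
\end{equation}
The form $\eta_1\circ T_p-\eta_1$ is the differential of the bounded function $\int_0^1\eta_1(p)\circ T_{sp}\,ds$. Its wedge product with $\eta_2\wedge\dots\wedge\eta_k$ is thus exact, and has mean $0$. So on the left of (\ref{wedge}) we may replace $\eta_1$ by any average of its translates. By the mean ergodic theorem and Lemma \ref{l3}, we may replace it by the constant form $\Ex\eta_1$. Repeating this for $\eta_2,\dots,\eta_k$ proves the claim.

Take $f_i=(\lambda-\zeta_i)^{-1}$ with $\zeta_i\in I_i$. By Lemmas \ref{l1}, \ref{l3} and (\ref{freq}),
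\[
\Ex\Big[\det\Big(\frac{w_jG(\zeta_i)}{\zeta_i-\mu_j}\Big)\prod_j\varphi_j(\mu_j)1_{\{\ep_j=1\}}\Big]=2^{-k}\det\left(u_j'(\zeta_i)\right)\prod_j\int\varphi_j\,dx .
\]
If $|\mu_j-\zeta_j|\leq d$ for all $j$, the matrix on the left is $I+O(d)$, uniformly in $q$ and locally uniformly in $\zeta$. Shrinking the supports of the $\varphi_j$ and using the symmetry of the signs, we obtain (\ref{law}). Since $\int_{I_j}u_j'=1$, every gap contains an eigenvalue. The function $g$ is concave on $I_j$, so (\ref{ug}) gives $P(g(\mu_j)\leq y)\leq2y/h_j$. Hence $\Ex g(\mu_j)\geq h_j/4$.

Kotani's theorem states that a.s. $\re G(x+i0)=0$ for Lebesgue-a.e. $x$ with $L(x)=0$. We apply it to the $S$-ergodic components of $P$. (If $E$ has positive length, (\ref{ks}) and Fatou's lemma show that there is absolutely continuous spectrum. Then $\inf a_n>0$, and the version in \cite[Chapter 5]{t} suffices.) So the $\mu_j$ determine $\arg G(x+i0)$ for a.e. $x\in\R$. By the exponential representation of Herglotz functions they determine $G$, hence $(\nu,b_0)$. Now Proposition \ref{p1} (i) determines $P$.

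A set invariant under the flows is $S$-invariant by (\ref{shift}). Conditioning on it gives an equilibrium in $\mathcal M_E$, so ergodicity follows from uniqueness.
\end{proof}

\section{Abel map and proof of Theorem \ref{t2}}

We first construct the angle variables when $\sum h_j^2<\infty$, and then find the restrictions which any angle variable must satisfy.

\begin{lemma}
\label{l4}If $\sum h_j^2<\infty$, the series (\ref{ser}) converge $P_E$-a.s., and $\Ex W^2\leq\Vert h\Vert^2$. For real $f$ analytic near $E$ one has a.s. $A_k\circ T_f=A_k+\omega_k(f)$ and
\begin{equation}
W\circ T_f-W=Z_f-N(f),\qquad W\circ S-W=\log a_1^2-\Ex\log a_1^2 . \label{cob}
\end{equation}
\end{lemma}

\begin{proof}
The $j$-th term of $W$ is bounded by $h_j$. By (\ref{ug}), the $j$-th term of $A_k$ is bounded by $h_j/h_k$ if $j\neq k$. The signs are independent given the $\mu_j$, so the series converge a.s. and in $L^2$, and $\Ex W^2\leq\Vert h\Vert^2$.

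Suppose first that $E$ has $m$ gaps, and let $\Pi$ be the monic polynomial whose zeros are the end points of the bands. Then a.s. $G=-\prod_j(z-\mu_j)/\sqrt\Pi$. Also $g'\sqrt\Pi$ is a monic polynomial of degree $m$, and $u_k'\sqrt\Pi$ is a polynomial of lower degree. Partial fractions give
\[
\frac{g'(\zeta)}{G(\zeta)}=-1+\sum_j\frac{g'(\mu_j)w_j}{\zeta-\mu_j},\qquad\frac{u_k'(\zeta)}{G(\zeta)}=\sum_j\frac{u_k'(\mu_j)w_j}{\zeta-\mu_j}.
\]
By Lemma \ref{l1} and (\ref{freq}) this means $X_fW=\rho(f)-N(f)$ and $X_fA_k=\omega_k(f)$ for $f=(\lambda-\zeta)^{-1}$. Expanding at $\zeta=\infty$ gives the same for polynomials. The orbits are analytic in $t$, so the $\mu_j$ reach the ends of the gaps only at isolated times, and $W$, $A_k$ are continuous there. Integration proves the identities for polynomial flows.

In general, let $E_m$ be $E$ with the gaps $I_j$, $j>m$, filled in. By (\ref{ug}) and the maximum principle, the functions $g$ and $u_k$ of $E_m$ converge uniformly to those of $E$, and the Green functions increase. By (\ref{freq}) the frequencies converge. Any limit point of $P_{E_m}$ is invariant under the flows, has spectrum in $E$ and satisfies (\ref{max}). So $P_{E_m}\to P_E$. On the set of $q$ having no spectrum in $I_j$, the pair $(\mu_j,\ep_j)$ is continuous at $P_E$-a.e. point. The tails of the series are small in $L^2(P_{E_m})$, uniformly in $m$. Hence the identities pass to the limit. Approximation gives them for analytic $f$, and (\ref{shift}) gives the one for $S$.
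\end{proof}

\begin{lemma}
\label{l5}Let $E$ be any regular set and $Y$ an angle variable. Its frequency is a finite sum $\sum n_k\omega_k$ with $n_k\in\Z$. If $\theta=\sum n_ku_k$ is not constant, then the subset of $E$ where $\theta$ is maximal or minimal has a neighborhood $O$ with $\sum_{I_j\subset O}h_j^2<\infty$.
\end{lemma}

\begin{proof}
Let $\omega$ be the frequency. If polynomials $p_n$ converge to $f$ uniformly near $E$, then $t\omega(p_n)$ converges mod $1$ for every $t$, so $\omega(p_n)$ converges. Thus $\omega$ extends continuously to analytic $f$. Since $\omega(1)=0$, the function $\omega(f_z)$ is harmonic on $\Omega$. By (\ref{shift}), $Y\circ S-Y$ is a constant $\kappa$, and $\omega(f_z)-\kappa\to0$ mod $1$ as $z\to E$.

The set of points within a small distance of $E$ has finitely many components, and they stay connected when $E$ is removed. So $\omega(f_z)-\kappa$ has locally constant integer boundary values, and equals an integer plus a finite sum $\theta=\sum n_ku_k$. By (\ref{freq}), $\omega=\sum n_k\omega_k$.

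We have $Y\circ D_z=Y+\theta(z)$ mod $1$, so Proposition \ref{p1} (ii) applies. Let $\sigma$ change each $\ep_j$ with $m<j\leq m'$ independently with probability $1/2$. Then
\[
\left|\Ex e^{2\pi i(Y\circ\sigma-Y)}\right|\leq\Ex\prod\nolimits_{m<j\leq m'}|\cos\pi\theta(\mu_j)| .
\]
The map $\sigma$ preserves $P_E$ and moves a mass of at most $\sum_{j>m}w_j$. So it tends to the identity as $m\to\infty$, and the left side tends to $1$ uniformly in $m'$. Hence $\sum_j\sin^2\pi\theta(\mu_j)<\infty$ a.s.

The subset of $E$ where $\theta$ is maximal is open and closed in $E$. Choose a bounded neighborhood $O$ of it with $\partial O\cap E=\varnothing$, on which $\max\theta-\theta\leq1/2$. On $\partial O$ this difference is positive, so $\max\theta-\theta\geq cg$ in $O$ for some $c>0$, by the maximum principle. Therefore $\sum_{I_j\subset O}g(\mu_j)^2<\infty$ a.s.

For a finite set of indices let $s=\sum h_j^2$. The variable $\sum g(\mu_j)^2$ is at most $s$ and has mean at least $s/16$, so it is at least $s/32$ with probability at least $1/32$. Hence $\sum_{I_j\subset O}h_j^2<\infty$. The minimum is treated in the same way.
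\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) The convergence and the formulas follow from Lemma \ref{l4}. The $\omega_k$ are linearly independent by (\ref{freq}). So the distribution of $A$ is invariant under a dense set of translations, and is the Haar measure. The description of all angle variables follows from Lemma \ref{l5} and ergodicity.

(ii) Apply Lemma \ref{l5}. For the first statement note that $u_k$ is maximal or minimal at every point of $E$, and that a neighborhood of $E$ contains all but finitely many gaps. Under the second hypothesis every frequency is $0$, and ergodicity applies.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $P$ be the initial distribution and $P^t$ the distribution of $T_{tF}q$. Each $P^t$ is stationary, with the same $N$ and $L$. With the constant $\Ex\log a_0^2$ taken under $P$, set
\[
r=\log a_0^2-\Ex\log a_0^2,\qquad R_n=\sum\nolimits_{k=1}^nr\circ S^k=-(x_n-x_0-n\ell).
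\]
Since $R_n$ has mean $0$ under $P^t$, we have $\Ex^t|R_n|=2\Ex^tR_n^+$, and $R_n^+$ is bounded and continuous on $\overline Q$.

Let $P^\infty$ be any limit point of $P^t$ on $\overline Q$ as $t\to\infty$. For a polynomial $p$ we have $T_pT_{tF}=T_{t(F+p/t)}$, and the distribution of $F+p/t$ tends to that of $F$ in total variation. So $P^\infty$ is invariant under $S$ and all $T_p$.

If $\Vert h\Vert<\infty$, then $E$ is regular, $L=g$ and $P^t\in\mathcal M_E$. Hence $P^t\to P_E$, and Lemma \ref{l4} gives
\[
\lim_{t\to\infty}\Ex^t|R_n|=\Ex_{P_E}|W\circ S^n-W|\leq2\Vert h\Vert .
\]

For the lower bound we assume $\mathcal D<\infty$ in the rest of this section. By lower semicontinuity $\Ex^\infty|R_n|\leq\mathcal D$ for all $n$. So $P^\infty(Q)=1$ and $\Ex^\infty r=0$, and $P^\infty$ is an equilibrium with Lyapunov exponent $L$. Let $\mathcal I$ be the $\sigma$-field of $S$-invariant sets. We first show that the chain does not separate into phases with different densities of states.

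\begin{lemma}
\label{l6}$\Ex^\infty[\rho(p)|\mathcal I]=N(p)$ for every real polynomial $p$.
\end{lemma}

\begin{proof}
Write $\langle Y\rangle_m=m^{-1}\sum_{k=1}^mY\circ S^k$. For $0\leq s\leq1$ let $r_s$, $v_s$, $j_s$ be the values of $\langle r\rangle_m$, $\langle\rho(p)-N(p)\rangle_m$, $\langle j_{p,p}\rangle_m$ at $T_{t(F+sp)}q$. Expectations refer to $(q,F)$, and constants do not depend on $m$, $s$, $t$.

The distributions of $F+sp$ and $F$ are equivalent, and both densities are bounded in $L^2$. Given $F$, the variable $r_s$ has mean $0$ and is bounded above, so $\Ex[\,|r_s|\,|F]\leq C$. Since $\limsup_t\Ex|r_0|\leq\mathcal D/m$, the Schwarz inequality gives
\begin{equation}
\limsup_{t\to\infty}\ \sup_s\Ex|r_s|\leq Cm^{-1/2}. \label{strain}
\end{equation}
Put $y_s=\int_0^sv_{s'}ds'$. By (\ref{cons}),
\[
t(y_s-y_s\circ S^{-1})=r_s-r_0,\qquad\partial_sv_s=t(j_s\circ S-j_s).
\]
Integrating by parts in $s$ and using stationarity, we have
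\begin{equation}
\int_0^1\Ex v_s^2\,ds=\Ex[y_1v_1]+\int_0^1\Ex[(r_s-r_0)j_s]\,ds . \label{vir}
\end{equation}
Here $v_s$ and $j_s$ are bounded.

To estimate $y_1$ let $n=\lceil m^{1/4}t\rceil$. Then
\[
\Ex|y_1-\langle y_1\rangle_n|\leq\frac nt\Ex|r_1-r_0| .
\]
By (\ref{cons}) the flow $T_{t(F+sp)}$ changes $\langle\rho(p)\rangle_n$ by at most $Ctn^{-1}\sup_E|F+sp|$. At time $0$ this average tends to $N(p)$ in $L^1$, because $P$ is ergodic. So $\limsup_t\Ex|\langle y_1\rangle_n|\leq Cm^{-1/4}$, and by (\ref{strain}) the same bound holds for $y_1$.

Thus the upper limit of (\ref{vir}) is at most $Cm^{-1/4}$. Since $\Ex|v_0|\leq C(\Ex v_s^2)^{1/2}$ for each $s$, we obtain $\Ex^\infty|\langle\rho(p)-N(p)\rangle_m|\leq Cm^{-1/8}$. Now let $m\to\infty$.
\end{proof}

\begin{lemma}
\label{l7}There is a function $W$ with $\Ex^\infty|W|\leq\mathcal D$ such that for each $z\in\C_+$
\begin{equation}
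W\circ D_z-W=c_z-2L(z)\quad P^\infty\text{-a.s.} \label{wd}
\end{equation}
\end{lemma}

\begin{proof}
The functions $W_k=-k^{-1}\sum_{n=0}^{k-1}R_n$ have $L^1$-norm at most $\mathcal D$, and $W_k\circ S-W_k=R_1-R_k/k\to R_1$ a.s. By Koml\'os' theorem \cite{ko}, a sequence bounded in $L^1$ has a subsequence whose Ces\`aro means converge a.s. to an integrable function. This gives $W\in L^1$ with $W\circ S-W=R_1$. Normalize $\Ex^\infty[W|\mathcal I]=0$. Then $W_k=W-k^{-1}\sum_{n<k}W\circ S^n\to W$ in $L^1$, so $\Ex^\infty|W|\leq\mathcal D$.

By (\ref{cons}), $Z_f-(W\circ T_f-W)$ is $S$-invariant. Its conditional expectation given $\mathcal I$ is $N(f)$ by Lemma \ref{l6}. Hence both identities (\ref{cob}) hold, and Lemma \ref{l2} (i) turns them into (\ref{wd}).
\end{proof}

A Lyapunov exponent need not be continuous on $\R$. Here, however, (\ref{wd}) forces continuity.

\begin{lemma}
\label{l8}$L$ is continuous.
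\end{lemma}

\begin{proof}
For real $x$ one has $L(x)=\lim_{y\downarrow0}L(x+iy)$. So it suffices to prove that $L(z)$ has a limit as $z\to x$ in $\C_+$. The set of limit values is connected, and we show that it has at most two points. Define $c_x(q)=\log(s_0/s_{-1})$ if $H\psi=x\psi$ has a non-trivial solution square summable at $-\infty$, and $c_x(q)=0$ otherwise. Such a solution is unique up to a factor.

Let $z_k\to x$ and $L(z_k)\to\Lambda$. The recurrence relation gives the integrable bound $c_{z_k}\leq\log(1+C/a_0^2)$. We may assume that $(q,D_{z_k}q,(c_{z_k}\circ S^n)_n)$ converges in distribution under $P^\infty$, say to $(q,q',(\beta_n)_n)$. The sequence $\beta_n\geq0$ is stationary, and $\Ex\beta_0=2\Lambda$ by (\ref{ks}). The first two components always have the distribution $P^\infty$, so (\ref{wd}) and Lusin's theorem give
\[
W(q')-W(q)=\beta_0-2\Lambda .
\]
On the event $\{\beta\equiv0\}$ we have $q'=q$ by Lemma \ref{l2} (i). If this event has positive probability, then $\Lambda=0$.

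Suppose it has probability $0$. By stationarity $\sum_{n\leq0}\beta_n=\infty$ a.s. Realize the convergence almost surely, by Skorokhod's theorem, and normalize the Weyl solutions by $s_0=1$. Along a subsequence they converge pointwise to a solution of $H\psi=x\psi$, and $s_n\to\kappa+\sum_{m\leq n}|\psi_m|^2$ for some $\kappa\geq0$. The divergence of $\sum_{n\leq0}\beta_n$ means that $\kappa=0$. Hence $\beta_0=c_x(q)$ a.s., and $2\Lambda=\Ex^\infty c_x$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t1}]
Apply Proposition \ref{p1} to $P^\infty$ with $Y=W$ and $\theta=-2L$. Enumerate all the atoms $\mu$ of $\nu$. The function $W+\sum\ep L(\mu)$, with the sum over the first $k$ atoms, does not depend on their signs. Khintchine's inequality states that $\Ex|c+\sum\ep_it_i|\geq2^{-1/2}(\sum t_i^2)^{1/2}$ for independent symmetric signs and real $c$, $t_i$ (the constant is from \cite{sz}). Letting $k\to\infty$, we get
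\begin{equation}
\Ex^\infty\Big(\sum\nolimits_\mu L(\mu)^2\Big)^{1/2}\leq\sqrt2\,\mathcal D . \label{kh}
\end{equation}
So for each $d>0$ the open set $\{L>d\}$ a.s. contains only finitely many atoms of $\nu$. By Proposition \ref{p1} (ii) it carries no continuous part. Hence $H_-\oplus H_+$, and therefore $H$, has no essential spectrum in $\{L>0\}$. Spectral projections of finite rank contribute nothing to $N$, by stationarity. So $N(\{L>0\})=0$, that is, $L=0$ on $E$.

Now $E$ is regular and $P^\infty=P_E$. Keeping only the $\mu_j$ in (\ref{kh}), and using Jensen's inequality and Proposition \ref{p2}, we obtain $\Vert h\Vert\leq4\sqrt2\,\mathcal D\leq6\mathcal D$.
\end{proof}

\section{Eigenvalues and proof of Theorem \ref{t3}}

The obstruction to inverting $A$ is point spectrum, and we detect it by computing $\Ex[\rho\otimes\rho]$ under $P_E$. For a regular set $E$ define
\[
N_1=\Ex[(\lambda-b_0)\rho],\qquad L_1(\zeta)=\re\zeta-\int\lambda\,dN+\int\log|\zeta-\lambda|\,N_1(d\lambda).
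\]
The density $v=dN_1/dN$ is bounded, so $L_1$ is continuous on $\C$.

\begin{lemma}
\label{l9}$L_1=0$ on $E$, $|\nabla(L_1/g)|\leq1/g$ on $\C\setminus E$, and
\begin{equation}
(\lambda-\lambda')\,\Ex[\rho(d\lambda)\rho(d\lambda')]=(v(\lambda)-v(\lambda'))\,N(d\lambda)N(d\lambda'). \label{dc}
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the generator of $T_{t\lambda}$ on $L^2(P_E)$, and regard $S$ as a unitary operator. With $j=j_{\lambda,f}=a_0f(H)_{-1,0}$ we have
\[
X\rho(f)=(S-1)j,\qquad J_f:=\int(\lambda-b_0)f\,d\rho=(S+1)j .
\]
On the joint spectral subspaces where $S$ stays away from $1$ and $X$ is bounded, $J_f$ is thus obtained from $\rho(f)$ by the self-adjoint operator $(S+1)(S-1)^{-1}X$. Also $\rho(f)-N(f)$ is orthogonal to $\ker(S-1)$, since the ergodic components of $P_E$ lie in $\mathcal M_E$. Hence $\Ex[(\rho(f)-N(f))J_p]$ is symmetric in $f$ and $p$, which is (\ref{dc}).

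Expanding $\gamma_f$ in Lemma \ref{l3} gives $\mathcal Hf(x)=N(f)+N_1(f)/x+O(x^{-2})$ for real $x\to\infty$. By (\ref{green}), $L_1(\zeta)$ is therefore the derivative of $g(x,\zeta)$ in $1/x$ at $x=\infty$. Harnack's inequality gives $|L_1|\leq Cg$ near $E$, so $L_1=0$ on $E$.

For $z_0\notin E$ let $Y=L_1-cg$, with $c$ chosen so that $Y(z_0)=0$. Its positive and negative parts $Y^\pm$ are continuous and subharmonic on $\C$, vanish at $z_0$, and have product $0$. For such a pair the theorem of Alt-Caffarelli-Friedman \cite{acf} states that
\[
s^{-4}\int_{|z-z_0|<s}|\nabla Y^+|^2\int_{|z-z_0|<s}|\nabla Y^-|^2
\]
is non-decreasing in $s$. Its limit at $0$ is $(\pi/2)^2|\nabla Y(z_0)|^4$. Its limit at $\infty$ is at most $(\pi/2)^2$, because $|\nabla Y|\to1$. So $g|\nabla(L_1/g)|=|\nabla Y|\leq1$ at $z_0$.
\end{proof}

For $10\leq K_1\leq K_2\leq\cdots$ with $\sum2^{-m}K_m<\infty$, put
\[
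\phi_m(z)=e^{K_m}(z^2-1),\qquad\Phi_m=\phi_m\circ\dots\circ\phi_1,\qquad E=\bigcap\nolimits_m\Phi_m^{-1}([-2,2]).
\]
Cantor sets of this type were studied by A. Goncharov \cite{go}. The set $E^m=\Phi_m(E)$ lies within $0.01$ of $\{\pm1\}$. The formulas for polynomial preimages give, with $g_m$ the Green function for $E^m$,
\[
V_m:=-\log\capa E^m=\sum\nolimits_{k>m}2^{m-k}K_k\geq K_{m+1},\qquad g=2^{-m}g_m\circ\Phi_m .
\]
On $E$ we have $g\leq2^{-m}(V_m+\log4)\to0$, so $E$ is regular. The $2^m$ inverse branches $\chi$ of $\Phi_m$ are univalent on $|\zeta|<4$. They divide $E$ into pieces $\Delta=\chi(E^m)$ of generation $m$, each with $N(\Delta)=2^{-m}$. Each piece consists of two pieces $\Delta^\pm$ of the next generation, separated by a gap with
\begin{equation}
h_j=2^{-m}g_m(0)=2^{-m}(V_m+O(1)). \label{hm}
\end{equation}

\begin{lemma}
\label{l10}There is an absolute constant $C$ such that in every generation
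\[
\sum\nolimits_\Delta\Ex\rho(\Delta)^2\geq1-C\sum\nolimits_kK_k^{-1}.
\]
\end{lemma}

\begin{proof}
The curve $\Gamma=\chi(\{|\zeta|=2\})$ encloses $\Delta$ and no other point of $E$. On it $g\geq2^{-m}(V_m-1)$. By Koebe's distortion theorem its length is at most $C\operatorname{dist}(\Delta^+,\Delta^-)$. Let $v_1\leq v_2$ be the extreme values of $L_1/g$ on $\Gamma$. By Lemma \ref{l9},
\[
v_2-v_1\leq C2^mK_{m+1}^{-1}\operatorname{dist}(\Delta^+,\Delta^-).
\]
Inside $\Gamma$ the functions $L_1-v_1g$ and $v_2g-L_1$ vanish on $\Delta$ and are harmonic elsewhere. They are non-negative by the maximum principle, hence subharmonic. So $v_1\leq v\leq v_2$ $N$-a.e. on $\Delta$, and (\ref{dc}) gives $\Ex[\rho(\Delta^+)\rho(\Delta^-)]\leq C2^{-m}K_{m+1}^{-1}$. Since $\rho(E)=1$, summing over the pieces of all earlier generations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
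Take $K_m=Km^2$, with $K$ so large that the bound in Lemma \ref{l10} exceeds $1/2$. By (\ref{hm}), $h_j=O(j^{-1}\log^2j)$ when the gaps are numbered by generations.

Let $f_m=\sum_\Delta\pm1_\Delta$, where the sum is over generation $m$ and the signs are symmetric and independent of each other and of $q$. This function is locally constant on $E$, so $T_{sf_m}$ is defined. By Lemmas \ref{l1} and \ref{l3}, $|\omega_k(1_\Delta)|\leq C_kN(\Delta)$. Hence $\omega_k(f_m)\to0$ for each $k$, and $N(f_m)\to0$, in probability.

Suppose $W$ is a function of $A$. Translation is continuous in $L^2$ of the torus, so for each fixed $s>0$ Lemma \ref{l4} gives
\[
Z_{sf_m}=W\circ T_{sf_m}-W+sN(f_m)\to0
\]
in $L^2$ of $q$ and the signs. By (\ref{cons}), $|X_{f_m}\rho(f_m)|\leq1$, so $|Z_{sf_m}-s\rho(f_m)|\leq s^2/2$. Since $s$ is arbitrary, $\rho(f_m)\to0$ in $L^2$. But its squared norm is $\sum_\Delta\Ex\rho(\Delta)^2\geq1/2$, a contradiction. By Theorem \ref{t2} (i), $W$ is then not a function of the angle variables, so the hierarchy is not a rotation.
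\end{proof}

The same family displays the transition at the exponent $2$. Take $K_m=K\tau^m$ with $1<\tau<2$ and $K$ large. For $\tau<\sqrt2$ the Abel map exists and is not invertible. For $\tau\geq\sqrt2$ the hierarchy is weakly mixing, by (\ref{hm}) and Theorem \ref{t2} (ii).

\section{Appendix}

The following criterion covers the examples of the Introduction in which the crystal survives.

\begin{lemma}
\label{la}Suppose $L=0$ on $E$, and $N(I)\leq C|I|^\alpha$ for some $\alpha>0$ and all intervals $I$. Then $\Vert h\Vert<\infty$.
\end{lemma}

\begin{proof}
Let $c<c'$ be the maximum points of $L$ in two gaps with heights greater than $y$. Let $x\in E\cap(c,c')$ and $d=N([c,c'])$. The part of $L$ due to the mass outside $[c,c']$ is concave on this interval, so its value at $x$ is at least its value at one of the end points. Since $L(x)=0$,
\[
y<\int_{[c,c']}\log\frac{2\lambda_0}{|x-\lambda|}\,N(d\lambda)\leq Cd\left(1+\log\frac1d\right).
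\]
Hence $\#\{j;\ h_j>y\}=O(y^{-1}\log y^{-1})$ as $y\to0$, and $\sum h_j^2<\infty$.
\end{proof}

For the almost Mathieu operator with $0<\kappa<1$ and Diophantine frequency, the hypotheses hold by \cite{bj}, \cite{aj}. For the Fibonacci operator they hold by \cite{su}, \cite{dg}. In the two examples which melt, $L>0$ on the spectrum by the theorems of Furstenberg and Herman.

\end{document}
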